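\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\Al}{\mathcal A}
\newcommand{\K}{\mathsf K}
\newcommand{\mm}{\mathsf m}
\newcommand{\msc}{\mu_{\rm sc}}
\newcommand{\mas}{\mu_{\rm as}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Transport maps for several-matrix models]{A short construction of
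approximate transport maps for several-matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figalli and Guionnet proved universality for perturbative several-matrix models by
constructing approximate transport maps between the laws of the eigenvalues. We give a
short proof of their transport theorem, for real symmetric and for Hermitian matrices,
under weaker hypotheses and with sharper estimates. The required expansion of integrals
over the orthogonal and unitary groups is proved as well, by summing a Neumann series.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The local statistics of the eigenvalues of a large random matrix are expected to depend
only on its symmetry class. For one-matrix models, and more generally for
$\beta$-ensembles, there are by now several proofs of this. Bourgade, Erd\H os and Yau
\cite{BEY} use Dyson's Brownian motion, Shcherbina \cite{Sh} a change of variables, and
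Bekerman, Figalli and Guionnet \cite{BFG} approximate transport maps.

When several matrices interact, the density of the eigenvalues contains an integral over
the eigenvectors for which there is no formula. Figalli and Guionnet \cite{FG} overcame
this for small interactions. Their main theorem provides a map which approximately sends
the eigenvalues of the non-interacting model to those of the interacting one, and which is
regular enough to preserve local statistics. Their proof has two long parts. One expands
the integral over the eigenvectors through a hierarchy of Schwinger--Dyson equations,
extending \cite{CGM,GN}. The other builds the map as a flow along a path of models. It uses
large deviations, concentration and loop equations for every model on the path, and then a
second order expansion of the flow.

Among later works, Jekel, Nikitopoulos and Parraud \cite{JNP} expand exact transport maps
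between laws of tuples of Hermitian matrices, for potentials close to the quadratic one.
The preprint \cite{Pol} treats bulk universality for polynomials in Wigner matrices, by
local laws and microscopic loop equations. These works concern different statements, and
we know of no other proof of the transport theorem of \cite{FG}.

The purpose of this paper is to give a short one. It rests on three observations.

First, the Schwinger--Dyson equation is \emph{linear} when it is written for products of
traces, and its leading part is a contraction for a weighted $\ell^1$ norm. This idea comes
from the work of Chatterjee \cite{Ch} and Chatterjee--Jafarov \cite{CJ} on lattice gauge
theories. We implement it in an algebra of formal traces, as in \cite{Ce,DHK}, with a scale
of norms as in \cite{GN}. If each power of a matrix is treated as one letter, the Neumann
series directly produces convergent power series in the moments of the individual matrices.
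The expansion, its dependence on the spectral measures only, and its smoothness are thus
obtained together. No cumulants, concentration on the group, or implicit function theorem
are needed.

Second, after Shcherbina's change of variables \cite{Sh}, every model becomes the Gaussian
one tilted by a quadratic function of the fluctuations. To pass from one tilt to another we
use a vector field which is affine in the fluctuations, as in \cite{BFG,FG}. But now the
equilibrium measure is the semicircle law at all times, and the particles move by $O(1/N)$
only. So the flow need not be expanded, and can be estimated along each trajectory.

Third, no a priori concentration estimate is needed for the interacting model. The flow
identifies this model, up to a constant factor, on the set where the fluctuations are at
most of order $\log N$. In particular there is almost no mass near the boundary of that set,
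and the Poincar\'e inequality then shows that there is almost no mass outside it.

From the literature we use only classical facts, stated where they are needed: basic
logarithmic potential theory, the Brascamp--Lieb inequality, and standard estimates for the
GUE and the GOE. No result of \cite{FG,BFG,Sh} is used.

\section{Statement of the results}

Fix $\beta\in\{1,2\}$ and integers $d,m,r$, and write $\tr=\frac1N\Tr$. Let
$B_1,\dots,B_m$ be deterministic $N\times N$ Hermitian matrices. Let
$V=\sum c_{\mathbf q}\,q_1\otimes\dots\otimes q_r$, where the $q_i$ are words in
non-commuting letters $X_1,\dots,X_d,B_1,\dots,B_m$, and set
\[
\|V\|_{\xi,\zeta}:=\sum|c_{\mathbf q}|\,\xi^{\sum_i\deg_Xq_i}\,\zeta^{\sum_i\deg_Bq_i}.
\]
When $\beta=1$, all matrices and coefficients are real. We consider $d$ Hermitian matrices
with joint density proportional to
\[
\exp\Big(aN^2\tr^{\otimes r}V(X,B)-N\sum_k\Tr W_k(X_k)\Big)\prod_k\mathbf 1_{\|X_k\|\le M}.
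\]
Their eigenvalues $\lambda=(\lambda^k_i)_{k\le d,\,i\le N}$ have law
\[
dP^{N,aV}_\beta(\lambda)\propto I^{N,aV}_\beta(\lambda)\prod_{k=1}^d
\Big(\prod_{i<j}|\lambda_i^k-\lambda_j^k|^\beta
\prod_ie^{-NW_k(\lambda_i^k)}\mathbf 1_{|\lambda_i^k|\le M}\Big)\,d\lambda,
\]
where
\[
I^{N,aV}_\beta(\lambda):=\int e^{aN^2\tr^{\otimes r}V(X,B)}\,dU_1\cdots dU_d,
\qquad X_k=U_k\,{\rm diag}(\lambda^k)\,U_k^*,
\]
and $dU$ is the Haar measure on $O(N)$ if $\beta=1$, on $U(N)$ if $\beta=2$. We denote by
$G^N_\beta$ the law of the eigenvalues of $d$ independent GOE or GUE matrices. Its density
is proportional to
\[
\gamma(x):=\prod_{k=1}^d\Big(\prod_{i<j}|x_i^k-x_j^k|^\beta\prod_ie^{-\beta N(x_i^k)^2/4}\Big).
\]
The empirical measures of the $d$ families of eigenvalues are $L=(L_1,\dots,L_d)$. For a
word $w$ of length $|w|$ in the $B_j$ we set $\tau_B^N(w):=\tr w(B)$. Finally
$\EE(\mu):=-\iint\log|x-y|\,d\mu(x)\,d\mu(y)$, and the \emph{equilibrium measure} of a
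potential $W$ is the probability measure on $\R$ minimizing $\mu(W)+\frac\beta2\EE(\mu)$.

\begin{hypo}\label{hypo}
We suppose the following.
\begin{itemize}
\item $W_k\in C^\sigma(\R)$ with $\sigma\ge15$, and $W_k''\ge c_0>0$.
\item $M>1$, and the equilibrium measure of each $W_k$ is supported in $(-M,M)$.
\item $V$ is self-adjoint, so that $\tr^{\otimes r}V$ is real, and
$\|V\|_{M\xi,\zeta}<\infty$ for $\xi=2\cdot10^5$ and some $\zeta\ge1$.
\item $\|B_j\|\le1$ for all $j$.
\end{itemize}
\end{hypo}

For $\mu=(\mu_1,\dots,\mu_d)$ and $\tau$, let $s(\mu,\tau)$ be the family of rescaled moments
\[
s_{k,n}:=\int(\lambda/2M)^n\,d\mu_k(\lambda)\quad(n\ge1),\qquad s_w:=\zeta^{-|w|}\tau(w).
\]
A \emph{moment series} is a power series $F=\sum_\alpha c_\alpha s^\alpha$ in these variables
such that $\|F\|:=\sum|c_\alpha|2^{|\alpha|}$ is finite. We write $F(\mu,\tau)$ for the real
part of its value at $s(\mu,\tau)$. Our first result plays the role of
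\cite[Theorem 2.3]{FG}, and holds to all orders.

\begin{thm}\label{thm:exp}
Under Hypothesis \ref{hypo} there is $a_0>0$ with the following property. For $|a|\le a_0$
there are moment series $F_0,F_1,\dots$, independent of $N$ and with $\|F_l\|\le C_l|a|$,
such that for every $n$, uniformly in $\lambda\in[-M,M]^{dN}$,
\[
\log I^{N,aV}_\beta(\lambda)=\sum_{l=0}^nN^{2-l}F_l(L,\tau^N_B)+O(N^{1-n}).
\]
\end{thm}

The proof is in Section \ref{sec:int}, which is independent of the other sections. The main
theorem is the following.

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hypo}, and assume that for some $\tau_B^0$ and all words $w$
\begin{equation}\label{eq:tau}
|\tau_B^N(w)-\tau_B^0(w)|\le C\zeta^{|w|}/N.
\end{equation}
There is $\alpha>0$ such that the following holds for $|a|\le\alpha$. Let $P,\tilde P$ be any
two of the laws $G^N_\beta$, $P^{N,0}_\beta$, $P^{N,aV}_\beta$. There are increasing
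$C^{\sigma-2}$ diffeomorphisms $T_0^k$ of $\R$, independent of $N$, and for each $N\ge2$ a
$C^{\sigma-2}$ diffeomorphism $T^N$ of $\R^{dN}$,
\[
(T^N)_i^k(\lambda)=T_0^k(\lambda_i^k)+\frac1N(T_1^N)_i^k(\lambda),
\]
with these properties.
\begin{enumerate}
\item For every $p\ge0$ and every measurable $\chi:\R^{dN}\to[0,N^p]$,
\begin{equation}\label{eq:main}
\Big|\log\Big(1+\int\chi\circ T^N\,dP\Big)-\log\Big(1+\int\chi\,d\tilde P\Big)\Big|
\le C_p\frac{(\log N)^3}N .
\end{equation}
Moreover $\|T^N_\#P-\tilde P\|_{TV}\le C/N$.
\item There is a function $\Lambda:\R^{dN}\to[1,CN]$, with $P(\Lambda>u)\le Ce^{-cu^2}$ for
$0\le u\le\log N$, such that at every point and for all $i,j,k,l$
\begin{equation}\label{eq:reg}
|(T_1^N)_i^k|+|\partial_{\lambda_j^l}(T_1^N)_i^k|\le C\Lambda,\qquad
|(T_1^N)_i^k-(T_1^N)_j^k|\le C\Lambda\,|\lambda_i^k-\lambda_j^k|.
\end{equation}
\item Within each family, $T^N$ commutes with permutations and preserves the order.
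\end{enumerate}
The constants do not depend on $N$.
\end{thm}

\begin{rem}
The case $P=P^{N,0}_\beta$, $\tilde P=P^{N,aV}_\beta$ contains \cite[Theorem 2.5]{FG}. That
theorem assumes $\sigma\ge36$, $\zeta>1$, and an expansion of $\tau_B^N$ up to $O(N^{-3})$,
which implies \eqref{eq:tau}. It gives maps of class $C^{\sigma-3}$, the bound
\eqref{eq:main} with error $N^{\eta-1}$ for any $\eta>0$, and a decomposition
$T_1^N=X^N_{1,1}+\frac1NX^N_{2,1}$ with estimates on both terms. Here one can take
$X^N_{2,1}=0$. Indeed, by (2), $\Lambda$ is bounded in every $L^p(P)$, $p<\infty$, and
$\Lambda\le C\log N$ with probability at least $1-e^{-c(\log N)^2}$. The estimates on
$X^N_{1,1}$ in \cite{FG} ask only for $C\log N$ in $L^4$, and for \eqref{eq:reg} with that
probability and with $\Lambda$ replaced by $\log N$ times a small power of $N$.
\end{rem}

Universality follows. Let $S_k$ be the map $T_0^k$ for $P=G^N_\beta$ and
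$\tilde P=P^{N,aV}_\beta$. As the proof shows, it sends the semicircle law $\msc$ on $[-2,2]$
to the limit of $L_k$. Define $\gamma_i\in[-2,2]$ by $\msc([-2,\gamma_i])=i/N$.

\begin{cor}\label{cor:univ}
In the setting of Theorem \ref{thm:main}, order each family increasingly. Fix $n\ge1$ and
$\varepsilon,\theta>0$, and let $f:\R^{dn}\to\R$ be bounded and Lipschitz. Below, $k$ runs
from $1$ to $d$ and $j$ from $1$ to $n$.
\begin{enumerate}
\item If $i_k\in[\varepsilon N,(1-\varepsilon)N]$, the integrals
\[
\int f\big((N(\lambda^k_{i_k+j}-\lambda^k_{i_k}))_{k,j}\big)\,dP^{N,aV}_\beta,\qquad
\int f\big((S_k'(\gamma_{i_k})N(x^k_{i_k+j}-x^k_{i_k}))_{k,j}\big)\,dG^N_\beta
\]
differ by at most $CN^{-1}\|f\|_\infty+CN^{\theta-1}\|\nabla f\|_\infty$.
\item The integrals
\[
\int f\big((N^{2/3}(\lambda^k_j-S_k(-2)))_{k,j}\big)\,dP^{N,aV}_\beta,\qquad
\int f\big((S_k'(-2)N^{2/3}(x^k_j+2))_{k,j}\big)\,dG^N_\beta
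\]
differ by at most $CN^{-1}\|f\|_\infty+CN^{\theta-1/3}\|\nabla f\|_\infty$, and likewise at
the upper edge.
\end{enumerate}
\end{cor}

Further applications of the transport theorem are given in \cite{FG}, and we do not repeat
them.

From now on $N$ is large. For the finitely many remaining values, Theorem \ref{thm:main}
holds with $T_1^N=0$ and $\Lambda=1$. The $C^n$ norm is the largest supremum of a derivative
of order at most $n$. We write
\[
f^{[1]}(x,y):=\frac{f(x)-f(y)}{x-y}=\int_0^1f'(ux+(1-u)y)\,du,
\]
and $\mas$ is the arcsine law $\frac1\pi(4-x^2)^{-1/2}dx$ on $[-2,2]$.

\section{The equilibrium measure and the change of variables}\label{sec:eq}

On the unit ball of $\ell^\infty$, the $j$-th derivative of a moment series is bounded by
$\sum|c_\alpha||\alpha|^j\le C_j\|F\|$. So Theorem \ref{thm:exp} with $n=2$ and
\eqref{eq:tau} give
\begin{equation}\label{eq:I}
\log I^{N,aV}_\beta=N^2F(L)+NF^N(L)+O(1/N),
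\end{equation}
where
\[
F:=F_0(\cdot,\tau^0_B),\qquad
F^N:=N\big[F_0(\cdot,\tau_B^N)-F_0(\cdot,\tau^0_B)\big]+F_1(\cdot,\tau_B^N)
+\tfrac1NF_2(\cdot,\tau_B^N).
\]
The derivatives of $F$ and $F^N$ with respect to $(s_{k,n})\in\ell^\infty$, of any fixed
order, are $O(|a|)$ uniformly in $N$. At a $d$-tuple $\mu$ of probability measures on
$[-M,M]$ we write
\[
DF(\mu)[\nu]=\sum_k\nu_k(f_k),\qquad D^2F(\mu)[\nu,\nu]=\sum_{k,l}(\nu_k\otimes\nu_l)(f_{kl}).
\]
The functions $f_k(\lambda)$ and $f_{kl}(\lambda,\lambda')=f_{lk}(\lambda',\lambda)$ are power
series in $\lambda/2M$ and $\lambda'/2M$ with coefficients $O(|a|)$. Hence each of their
derivatives is $O(|a|)$ for $|\lambda|,|\lambda'|\le3M/2$, uniformly in $\mu$. The same holds
for the corresponding functions $f_k^N,f_{kl}^N$ of $F^N$.

\subsection{The equilibrium measure}
We recall two classical facts; see \cite[Chapter 6]{De} and \cite[Chapters I and IV]{ST}.

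\smallskip\noindent
(E1) Let $\nu$ be a signed measure of mass zero on $[-M,M]$ such that $\log|x-y|$ is
integrable for $|\nu|\otimes|\nu|$. Then $\EE(\nu)=\int_0^\infty|\hat\nu(t)|^2\,dt/t$. In
particular $\EE(\nu)>0$ unless $\nu=0$, $\EE$ is convex on probability measures, and
$\nu(f)^2\le C_M\|f\|^2_{C^1([-M,M])}\,\EE(\nu)$.

\smallskip\noindent
(E2) If $U\in C^\sigma(\R)$ is uniformly convex, its equilibrium measure $\mu$ is unique. Its
support is $[c-2\varrho,c+2\varrho]$, where $(c,\varrho)$ minimizes the uniformly convex
function $\int U(c+\varrho y)\,d\mas(y)-\beta\log\varrho$. On the support,
$U-\beta\int\log|\cdot-y|\,d\mu(y)$ is constant and $\mu$ has density
\[
\frac1{\beta\pi}\sqrt{4\varrho^2-(\lambda-c)^2}\int(U')^{[1]}(\lambda,c+\varrho y)\,d\mas(y).
\]
The last integral is a positive $C^{\sigma-2}$ function of $\lambda$.

\begin{lem}\label{lem:S}
For $|a|$ small there are increasing $C^{\sigma-2}$ diffeomorphisms $S_k$ of $\R$, affine near
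$\pm\infty$, such that $\mu_k:=(S_k)_\#\msc$ is supported in $(-M,M)$ and, with $f_k$ computed
at $\mu=(\mu_1,\dots,\mu_d)$,
\begin{equation}\label{eq:EL}
W_k-f_k-\beta\int\log|\cdot-y|\,d\mu_k(y)\quad\text{is constant on the support of }\mu_k.
\end{equation}
\end{lem}

\begin{proof}
The functional $\sum_k[\mu_k(W_k)+\frac\beta2\EE(\mu_k)]-F(\mu)$ is lower semicontinuous on
the compact set of $d$-tuples of probability measures on $[-M,M]$. Let $\mu$ be a minimizer.
Replace $\mu_k$ by $(1-\epsilon)\mu_k+\epsilon\mu_k'$, use the convexity of $\EE$, and let
$\epsilon\to0$. This shows that $\mu_k$ minimizes $\mu_k'(W_k-f_k)+\frac\beta2\EE(\mu_k')$
among probability measures $\mu_k'$ on $[-M,M]$.

Cut $f_k$ off smoothly between $|\lambda|=M$ and $|\lambda|=3M/2$. Then $U=W_k-f_k$ is
uniformly convex on $\R$. By uniform convexity of the function in (E2), the pair
$(c,\varrho)$ of $U$ is within $O(|a|)$ of that of $W_k$. So the equilibrium measure of $U$ is
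supported in $(-M,M)$, and therefore equals $\mu_k$. This gives \eqref{eq:EL}.

On $[-2,2]$, let $S_k$ be the increasing map sending $\msc$ to $\mu_k$. In the interior it is
$C^{\sigma-2}$ with $S_k'>0$. Near its left endpoint $\lambda_-$, the density of $\mu_k$ is
$\sqrt{\lambda-\lambda_-}\,p(\lambda)$ with $p>0$ of class $C^{\sigma-2}$. Thus
\[
\mu_k([\lambda_-,\lambda])^{2/3}
=(\lambda-\lambda_-)\Big(\int_0^1\sqrt u\;p(\lambda_-+u(\lambda-\lambda_-))\,du\Big)^{2/3}
\]
is $C^{\sigma-2}$ with positive derivative at $\lambda_-$. The same is true for $\msc$, and at
the right endpoints. By the inverse function theorem, $S_k$ is $C^{\sigma-2}$ with $S_k'>0$ on
all of $[-2,2]$. We extend it to $\R$ in any way compatible with the statement.
\end{proof}

\subsection{The model in semicircular coordinates}
To lighten the notation we regard a $d$-tuple of functions, or of measures, as a single one
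on $d$ disjoint copies of $\R$. The particle $x_i^k$ lives on the $k$-th copy, and we omit
the superscript when $i$ runs over all $dN$ particles. Thus $L$ and $\msc$ have mass one on
each copy, and $\EE(\nu)$ means $\sum_k\EE(\nu_k)$. For a kernel $q=(q_{kl})$ we write
$q(\cdot,\nu):=\int q(\cdot,y)\,d\nu(y)$ and $q(\nu,\nu):=\nu(q(\cdot,\nu))$. A function on
$\R^{dN}$ is called symmetric if it is invariant under permutations within each family.

For $x\in\R^{dN}$ with empirical measure $L$, set
\[
\MM:=N(L-\msc),\qquad\|\MM\|:=\sup_{\|g\|_{C^2}\le1}|\MM(g)|,
\]
\[
\Theta(x):=1+\|\MM\|+\sqrt N\min\big\{1,\max_i(|x_i|-2)_+\big\}.
\]
All errors will be measured by the symmetric function $\Theta$. Clearly $1\le\Theta\le CN$,
\begin{equation}\label{eq:Lip}
|\Theta(x)-\Theta(x')|\le|x-x'|_1+\sqrt N|x-x'|_\infty\le C\sqrt N\,|x-x'|_2,
\end{equation}
and
\begin{equation}\label{eq:basic}
|\MM(g)|\le\|g\|_{C^2}\Theta,\qquad|q(\MM,\MM)|\le\|q\|_{C^4}\Theta^2 .
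\end{equation}

Let $P$ be one of our three laws. Let $S$ act on each coordinate by the maps of Lemma
\ref{lem:S}, with $S=\Id$ for $G^N_\beta$, and let $Q:=(S^{-1})_\#P$.

\begin{prop}\label{prop:normal}
For $|a|$ small there are a function $\ell$ and a kernel $q(x,y)=q(y,x)$, supported in
$[-3,3]$ in each variable and bounded in $C^{12}$ uniformly in $N$, with $q$ independent of
$N$, such that:
\begin{enumerate}
\item[(a)] On $\{\Theta\le N^{1/4}\}$, the density of $Q$ is a constant multiple of
\[
\gamma\,\exp\big(\MM(\ell)+\tfrac12q(\MM,\MM)+O(\Theta^3/N)\big).
\]
\item[(b)] $q(\nu,\nu)<\beta\EE(\nu)$ for every $\nu\ne0$ which, on each copy, has mass zero,
is carried by $[-2,2]$, and has a density $O((4-x^2)^{-1/2})$.
\item[(c)] $\Var_Q(\varphi)\le\frac CN\int|\nabla\varphi|^2\,dQ$ for every symmetric Lipschitz
function $\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
For $G^N_\beta$ take $\ell=q=0$. Then (a) is trivial, (b) is (E1), and (c) is proved as below.
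So let $P=P^{N,aV}_\beta$, possibly with $a=0$.

(a) Fix a smooth cutoff $\psi$, equal to one near $[-2,2]$ and supported where $|x|<3$ and
$|S|<M$. If $\Theta\le N^{1/4}$, all particles are within $N^{-1/4}$ of $[-2,2]$, so they lie
where $\psi=1$. By \eqref{eq:I}, the density of $Q$ is then proportional to
$\gamma\exp(N^2\Psi(L)+N\Psi^N(L)+O(1/N))$, where
\begin{align*}
\Psi(L)&:=\frac\beta2\sum_k(L_k\otimes L_k)(\log S_k^{[1]})
-L\Big(W\circ S-\frac{\beta x^2}4\Big)+F(S_\#L),\\
\Psi^N(L)&:=\Big(1-\frac\beta2\Big)L(\log S')+F^N(S_\#L).
\end{align*}
The functions $\psi\cdot(S/2M)^n$ are bounded in $C^2$ uniformly in $n$. So the rescaled
moments of $S_\#L$ and $\mu$ differ by $O(\Theta/N)$ in $\ell^\infty$, and Taylor's formula at
$\msc$ gives
\[
N^2\Psi(L)+N\Psi^N(L)={\rm const}+N\MM(e)+\MM(\ell)+\tfrac12q(\MM,\MM)+O(\Theta^3/N),
\]
with
\begin{align*}
e_k(x)&:=\beta\int\log S_k^{[1]}(x,y)\,d\msc(y)-(W_k-f_k)(S_k(x))+\beta x^2/4,\\
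\ell_k(x)&:=\psi(x)\big[(1-\beta/2)\log S_k'(x)+f_k^N(S_k(x))\big],\\
q_{kl}(x,y)&:=\psi(x)\psi(y)\big[\beta\delta_{kl}\log S_k^{[1]}(x,y)+f_{kl}(S_k(x),S_l(y))\big].
\end{align*}
These functions are of class $C^{12}$, since $\sigma-3\ge12$. By \eqref{eq:EL}, and the same
identity for $\msc$ and the potential $\beta x^2/4$, the function $e_k$ is constant on
$[-2,2]$. At each particle it therefore differs from this constant by $O(N^{-12/4})$. As
$\MM$ has mass zero on each copy, $N\MM(e)=O(1/N)$.

(b) By the formula for $q$,
\[
\beta\EE(\nu)-q(\nu,\nu)=\beta\EE(S_\#\nu)-D^2F(\mu)[S_\#\nu,S_\#\nu].
\]
By (E1), the rescaled moments of $S_\#\nu$ are bounded by $C\EE(S_\#\nu)^{1/2}$. So the right
side is at least $(\beta-C|a|)\EE(S_\#\nu)>0$.

(c) The Hessian of $\lambda\mapsto N^2F(L)$ has entries
$N\delta_{kl}\delta_{ij}f_k''(\lambda_i^k)+\partial_1\partial_2f_{kl}(\lambda_i^k,\lambda_j^l)$,
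with $f_k,f_{kl}$ computed at $L$. Its operator norm is thus $O(|a|N)$. Likewise the Hessian
of $NF^N(L)$ is $O(1)$. On the convex set of ordered configurations in $[-M,M]^{dN}$ the
logarithmic interaction is convex. Hence, by \eqref{eq:I}, the density of $P$ on this set is
$e^{-H+O(1/N)}$ with ${\rm Hess}\,H\ge c_0N/2$.

The Brascamp--Lieb inequality \cite{BL} states that a probability density $e^{-H}$ on a
convex set with ${\rm Hess}\,H\ge h>0$ satisfies $\Var\varphi\le h^{-1}\E|\nabla\varphi|^2$.
Since $\Var\varphi=\inf_c\E(\varphi-c)^2$, the factor $e^{O(1/N)}$ only changes the constant.
So does the bi-Lipschitz change of variables $S$.
\end{proof}

\section{Construction of the transport map: proof of Theorem \ref{thm:main}}

Let $(S,Q,\ell,q)$ and $(\tilde S,\tilde Q,\tilde\ell,\tilde q)$ be associated with $P$ and
$\tilde P$. For $t\in[0,1]$ set $\ell_t:=(1-t)\ell+t\tilde\ell$, $q_t:=(1-t)q+t\tilde q$, and
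\[
\rho_t:=\gamma\,\exp\big(\MM(\ell_t)+\tfrac12q_t(\MM,\MM)\big).
\]
We construct a flow which nearly carries $\rho_0$ to a multiple of $\rho_t$. All estimates on
it are pointwise, and we never integrate against $\rho_t$.

\subsection{An invertible operator}
For a function $g$ on one copy of $\R$, set
\[
\DD g(x):=\frac2\beta\int g^{[1]}(x,y)\,d\mas(y),
\qquad\text{so that}\quad\|\DD g\|_{C^{n-1}}\le2\|g\|_{C^n}.
\]
This is the classical solution of the linearized Gaussian loop equation (see \cite{Jo}).
Namely, for $g\in C^2$, $h=\DD g$ and all $x\in\R$,
\begin{equation}\label{eq:master}
\frac\beta2xh(x)-\beta\int h^{[1]}(x,y)\,d\msc(y)=g(x)-\mas(g),\qquad
(\msc\otimes\msc)(h^{[1]})=\msc(xh).
\end{equation}
To check this, take $g(x)=(z-x)^{-1}$ with $z$ large. Then $g^{[1]}(x,y)=g(x)g(y)$, $xg=zg-1$,
$\mas(g)=(z^2-4)^{-1/2}$ and $2\msc(g)=z-(z^2-4)^{1/2}$, which gives both identities.
Expanding in $1/z$ gives them for polynomials, and these are dense in $C^2$ of any compact
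interval.

We let $\DD$ act on each copy separately, and define
\[
\Gamma_tg(x):=\int\partial_2q_t(x,y)\,\DD g(y)\,d\msc(y).
\]

\begin{lem}\label{lem:inv}
The operator $\Id-\Gamma_t$ is invertible on the space $C^6_b$ of functions with finite $C^6$
norm. Its inverse is continuous in $t\in[0,1]$ and independent of $N$.
\end{lem}

\begin{proof}
The operator $\Gamma_t$ is affine in $t$ and independent of $N$. It is compact, since it maps
$C_b^6$ boundedly into the $C^7$ functions supported in $[-3,3]$. By the Fredholm alternative
it suffices to prove injectivity.

Let $g=\Gamma_tg$ and $h=\DD g$. Let $\nu:=-(h\msc)'$, so that $\nu(f)=\msc(hf')$. This
measure has mass zero on each copy and a density $O((4-x^2)^{-1/2})$. We have
$g=q_t(\cdot,\nu)$, hence $\nu(g)=q_t(\nu,\nu)$. On the other hand, for $|x|<2$ we have
${\rm p.v.}\int(x-y)^{-1}d\msc(y)=x/2$, so an integration by parts and \eqref{eq:master} give
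\[
-\beta\int\log|x-y|\,d\nu_k(y)=\beta\;{\rm p.v.}\!\int\frac{h_k(y)}{x-y}\,d\msc(y)
=g_k(x)-\mas(g_k).
\]
Hence $\nu(g)=\beta\EE(\nu)$. Proposition \ref{prop:normal}(b) passes to the convex
combination $q_t$ and forces $\nu=0$. Thus $g=q_t(\cdot,\nu)=0$.
\end{proof}

\subsection{The vector field}
For a vector field $Y$ on $\R^{dN}$ write $\dv_tY:=\dv Y+Y\cdot\nabla\log\rho_t$.

\begin{lem}\label{lem:field}
There are smooth functions $\mathbf y_t(x)$ and $\mathbf z_t(x,y)$, bounded in $C^5$ uniformly
in $N$ and $t$, and continuous in $t$ together with their derivatives, such that the field
\[
(Y_t)_i(x):=\frac1N\big(\mathbf y_t(x_i)+\mathbf z_t(x_i,\MM)\big)
\]
satisfies, wherever $\gamma>0$ and for some $c_t$ independent of $x$,
\begin{equation}\label{eq:cont}
\partial_t\log\rho_t+\dv_tY_t=c_t+O(\Theta^3/N).
\end{equation}
\end{lem}

\begin{proof}
First fix $g\in C_b^6$, let $h=\DD g$, and consider the field $Y[g]_i:=h(x_i)/N$. Then
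\begin{align*}
\dv Y[g]+Y[g]\cdot\nabla\log\gamma
&=\Big(1-\frac\beta2\Big)L(h')
+\frac{\beta N}2\sum_k\big[(L_k\otimes L_k)(h_k^{[1]})-L_k(xh_k)\big]\\
&=\Big(1-\frac\beta2\Big)L(h')-\MM(g)+\frac\beta{2N}\sum_k(\MM_k\otimes\MM_k)(h_k^{[1]}),
\end{align*}
where we inserted $L=\msc+\MM/N$ and used \eqref{eq:master}. Also
\[
Y[g]\cdot\nabla\log(\rho_t/\gamma)=L(h\ell_t')+L\big(h\,\partial_1q_t(\cdot,\MM)\big).
\]
Replace each remaining $L$ by $\msc$, and bound the errors by \eqref{eq:basic}. Since
$\msc(h\,\partial_1q_t(\cdot,\MM))=\MM(\Gamma_tg)$ by the symmetry of $q_t$, we obtain
\begin{equation}\label{eq:lin}
\dv_tY[g]=-\MM\big((\Id-\Gamma_t)g\big)+b_t(g)+O\big(\|g\|_{C^6}\Theta^2/N\big).
\end{equation}
Here $b_t(g):=\msc((1-\frac\beta2)h'+h\ell_t')$ is a linear form which does not depend on $x$,
and $|b_t(g)|\le C\|g\|_{C^2}$.

Now define a kernel $u_t$ and a function $g_t$ by
\[
u_t(\cdot,y):=\tfrac12(\Id-\Gamma_t)^{-1}(\tilde q-q)(\cdot,y),\qquad
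g_t:=(\Id-\Gamma_t)^{-1}(\tilde\ell-\ell+v_t),\quad v_t(y):=b_t(u_t(\cdot,y)).
\]
As $\tilde q-q\in C^{12}$ has compact support, $y\mapsto u_t(\cdot,y)$ is a $C^6$ map into
$C_b^6$. So $\partial_1^i\partial_2^ju_t$ for $i,j\le6$, and $\|g_t\|_{C^6}$, are uniformly
bounded. The function $g:=g_t+u_t(\cdot,\MM)$ satisfies $\|g\|_{C^6}\le C\Theta$ and, the two
terms $\MM(v_t)$ cancelling,
\begin{equation}\label{eq:solve}
\MM\big((\Id-\Gamma_t)g\big)-b_t(g)
=\MM(\tilde\ell-\ell)+\tfrac12(\tilde q-q)(\MM,\MM)-b_t(g_t)
=\partial_t\log\rho_t-b_t(g_t).
\end{equation}
To get a smooth field, convolve $g_t$ and $u_t$ with a mollifier of width $N^{-3}$. This
preserves the bounds and changes $g$ by $O(N^{-2})$ in $C^2$, so \eqref{eq:solve} still holds
up to $O(1/N)$.

Take $\mathbf y_t:=\DD g_t$ and $\mathbf z_t(\cdot,y):=\DD u_t(\cdot,y)$, so that $Y_t=Y[g]$.
The dependence of $g$ on $x$ adds one term to \eqref{eq:lin}, namely
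\[
\frac1N\sum_i\partial_2\mathbf z_t(x_i,x_i)=\int\partial_2\mathbf z_t(y,y)\,d\msc(y)+O(\Theta/N).
\]
Together with \eqref{eq:solve} this proves \eqref{eq:cont}.
\end{proof}

\subsection{The flow}
By \eqref{eq:basic},
\begin{equation}\label{eq:Y}
|(Y_t)_i|\le C\Theta/N,\qquad|\partial_j(Y_t)_i|\le C(1+\delta_{ij}\Theta)/N .
\end{equation}
Since $\Theta\le CN$, we have $\sum_j|\partial_j(Y_t)_i|\le C$. So $Y_t$ generates a flow
$\Phi_t$ of smooth diffeomorphisms of $\R^{dN}$, with $\Phi_0=\Id$. The flow commutes with
permutations within each family. It therefore preserves the hyperplanes $\{x_i^k=x_j^k\}$, and
hence the order. Put $\Phi:=\Phi_1$.

\begin{lem}\label{lem:flow}
There is $C_1\ge1$ such that, for all $x$ and $t$,
\begin{equation}\label{eq:flow}
C_1^{-1}\Theta(x)\le\Theta(\Phi_t(x))\le C_1\Theta(x),\qquad
|\Phi(x)_i-x_i|+|\partial_j\Phi(x)_i-\delta_{ij}|\le C\frac{\Theta(x)}N.
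\end{equation}
Moreover, with $\Omega:=\{\Theta\le\log N\}$, there is a number $A_N>0$ such that for all
measurable $\chi\ge0$
\begin{equation}\label{eq:local}
\int_{\Phi(\Omega)}\chi\,d\tilde Q=A_N\int_\Omega(\chi\circ\Phi)\,e^{O(\Theta^3/N)}\,dQ .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:Lip} and \eqref{eq:Y}, $|\frac d{dt}\Theta(\Phi_t)|\le C\Theta(\Phi_t)$ for almost
every $t$. This gives the first bound, and then the bound on $\Phi(x)_i-x_i$. The matrix
$J_t:=D\Phi_t-\Id$ solves $\dot J_t=DY_t\,J_t+DY_t$ with $J_0=0$. The rows of $DY_t$ are
bounded in $\ell^1$ and its entries are $O(\Theta(x)/N)$. Gronwall's lemma for the largest
entry of $J_t$ completes the proof of \eqref{eq:flow}.

By Liouville's formula and \eqref{eq:cont}, wherever $\gamma(x)>0$,
\[
\frac d{dt}\log\big(\rho_t(\Phi_t)\det D\Phi_t\big)
=(\partial_t\log\rho_t+\dv_tY_t)(\Phi_t)=c_t+O(\Theta(x)^3/N).
\]
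Integrate over $t\in[0,1]$. For $x\in\Omega$, both $x$ and $\Phi(x)$ lie in
$\{\Theta\le N^{1/4}\}$, where Proposition \ref{prop:normal}(a) compares $\rho_0$ and $\rho_1$
with the densities of $Q$ and $\tilde Q$. So \eqref{eq:local} is the change of variables
formula.
\end{proof}

\subsection{Concentration}
So far we do not know that $\Omega$ or $\Phi(\Omega)$ carries any appreciable mass. For the
Gaussian law we have, by Lemma \ref{lem:gauss} in the appendix,
\begin{equation}\label{eq:gauss}
G^N_\beta(\Theta>u)\le Ce^{-cu^2}\qquad\text{for all }u\ge0 .
\end{equation}
The flow transfers this bound to the other laws.

\begin{lem}\label{lem:conc}
For each of the three laws, $Q(\Theta>u)\le Ce^{-cu^2}$ for $0\le u\le\log N$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:flow} with $G^N_\beta$ as the source and the given $Q$ as the target. Let
$K:=C_1^{-1}\log N$ and $\pi_N:=Q(\Theta\le K)$. By \eqref{eq:flow},
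$\{\Theta\le K\}\subset\Phi(\Omega)$. So \eqref{eq:local} gives
\[
\pi_N\ge\tfrac12A_N\,G^N_\beta(\Theta\le K/C_1)\ge\tfrac14A_N>0,\qquad
Q(u<\Theta\le K)\le2A_N\,G^N_\beta(\Theta>u/C_1),
\]
and therefore
\begin{equation}\label{eq:shell}
Q(u<\Theta\le K)\le C\pi_Ne^{-cu^2}.
\end{equation}
In particular the shell $\{K-1<\Theta\le K\}$ has mass at most $\epsilon\pi_N$, where
$\epsilon:=Ce^{-c(K-1)^2}$.

Apply Proposition \ref{prop:normal}(c) to $\varphi:=\min\{1,(K-\Theta)_+\}$. Its gradient
vanishes almost everywhere outside the shell, and $|\nabla\varphi|^2\le CN$ by \eqref{eq:Lip}.
Hence
\[
\pi_N(1-\epsilon)-\pi_N^2\le\Var_Q(\varphi)\le C\epsilon\pi_N .
\]
Dividing by $\pi_N$ gives $1-\pi_N\le C\epsilon$. With \eqref{eq:shell} this proves the lemma
for $u\le K$. Decreasing $c$ extends it to $u\le C_1K=\log N$.
\end{proof}

\subsection{End of the proof}
We return to the flow $\Phi$ from $Q$ to $\tilde Q$, and set
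\[
T^N:=\tilde S\circ\Phi\circ S^{-1},\qquad T_0^k:=\tilde S_k\circ S_k^{-1},\qquad
\Lambda:=\Theta\circ S^{-1}.
\]
The maps $T^N$ and $T_0^k$ are $C^{\sigma-2}$ diffeomorphisms, and (3) has been proved.

\emph{Proof of (1).} By Lemma \ref{lem:conc} and \eqref{eq:flow}, both $Q(\Omega^c)$ and
$\tilde Q(\Phi(\Omega)^c)$ are at most $Ce^{-c(\log N)^2}$, which is smaller than any power of
$1/N$. Since $\Theta\le CN$, the lemma also gives $\int\Theta^3dQ\le C$. So for $0\le\chi\le1$,
\eqref{eq:local} becomes
\[
\int\chi\,d\tilde Q+O(1/N)=A_N\Big(\int\chi\circ\Phi\,dQ+O(1/N)\Big).
\]
Taking $\chi=1$ gives $A_N=1+O(1/N)$, and the bound in total variation follows. If
$0\le\chi\le N^p$, the sets $\Omega^c$ and $\Phi(\Omega)^c$ contribute at most $C_p/N$ to the
integrals, and \eqref{eq:local} gives
\[
\int\chi\,d\tilde Q=\Big(1+O\Big(\frac{(\log N)^3}N\Big)\Big)\int\chi\circ\Phi\,dQ+O(C_p/N).
\]
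Applied to $\chi\circ\tilde S$, this yields \eqref{eq:main}.

\emph{Proof of (2).} The tail bound on $\Lambda$ is Lemma \ref{lem:conc}. As $S$ is
bi-Lipschitz in each coordinate, we may work in the variable $x=S^{-1}(\lambda)$, in which
$(T_1^N)_i$ is
\[
\Delta_i(x):=N\big[\tilde S(\Phi(x)_i)-\tilde S(x_i)\big].
\]
Its derivatives are
\[
\partial_j\Delta_i=N\tilde S'(\Phi(x)_i)\big(\partial_j\Phi(x)_i-\delta_{ij}\big)
+N\delta_{ij}\big(\tilde S'(\Phi(x)_i)-\tilde S'(x_i)\big).
\]
Since $\tilde S'$ and $\tilde S''$ are bounded, \eqref{eq:flow} gives
$|\Delta_i|+|\partial_j\Delta_i|\le C\Theta$.

Finally, let $i,j$ belong to the same family, and let $x'$ be $x$ with $x_i$ and $x_j$
exchanged. Then $\Delta_j(x)=\Delta_i(x')$. On the segment from $x$ to $x'$ only two particles
move, and they stay between $x_i$ and $x_j$, so $\Theta\le\Theta(x)+4$ there. The bound on the
derivatives gives $|\Delta_i(x)-\Delta_j(x)|\le C\Theta(x)|x_i-x_j|$. \qed

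\section{Universality}

\begin{proof}[Proof of Corollary \ref{cor:univ}]
Let $T^N$ be the map from $G^N_\beta$ to $P^{N,aV}_\beta$. By (1) and (3) of Theorem
\ref{thm:main}, we may replace the ordered $\lambda$ by $T^N(x)$, with $x$ ordered, at the cost
of $C\|f\|_\infty/N$. By (2) and the rigidity of the Gaussian ensembles \cite{EYY}, outside a
set of probability $O(1/N)$ we have $\Lambda\le\log N$ and
\[
|x_i^k-\gamma_i|\le N^{\theta/2-2/3}\min\{i,N+1-i\}^{-1/3}\qquad\text{for all }i,k.
\]
In the bulk, with $i=i_k$, it follows that $N(x^k_{i+j}-x^k_i)=O(N^{\theta/2})$ and, by
\eqref{eq:reg},
\[
(T^N)^k_{i+j}-(T^N)^k_i=(x^k_{i+j}-x^k_i)\big(S_k'(\gamma_i)+O(N^{\theta/2-1})\big).
\]
At the edge, $x_j^k+2=O(N^{\theta/2-2/3})$ and
\[
(T^N)^k_j-S_k(-2)=S_k'(-2)(x_j^k+2)+O\big(N^{\theta-4/3}+N^{-1}\log N\big).
\]
Both statements follow, since $f$ is Lipschitz.
\end{proof}

\section{Matrix integrals: proof of Theorem \ref{thm:exp}}\label{sec:int}

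Fix $\lambda\in[-M,M]^{dN}$ and let $\VV:=\tr^{\otimes r}V(X,B)$, a function of
$U_1,\dots,U_d$. Let $\E_t$ be the expectation for the probability measure proportional to
$e^{tN^2\VV}dU_1\cdots dU_d$. Then
\begin{equation}\label{eq:logI}
\log I^{N,aV}_\beta=N^2\int_0^a\E_t[\VV]\,dt,
\end{equation}
so we have to expand $\E_t[\VV]$.

\subsection{Formal products of traces}
A \emph{block} of color $k$ is a symbol standing for a power $(X_k/2M)^n$, $n\ge1$. A
\emph{word} is now a finite sequence of blocks and of letters $B_j/\zeta$. Its \emph{degree} is
its number of blocks. The product of two blocks of the same color can be written as a single
block, which we denote by $(YZ)$.

We introduce commuting variables: a variable $[w]$ of degree $\deg w$ for each word $w$, and a
variable $s_Y$ of degree zero for each block $Y$. Their \emph{values} are $\tr w$ and $\tr Y$,
which have modulus at most one. The variables of degree zero are exactly the rescaled moments
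$s(L,\tau_B^N)$. In particular their values do not depend on $U$.

For $\kappa\ge100$, give a variable of degree $n$ the weight
\[
\omega_0:=2,\qquad\omega_n:=\kappa^{2n-1}/n^2\quad(n\ge1).
\]
For $n,n'\ge1$ these weights satisfy
\begin{equation}\label{eq:weights}
\omega_{n-1}\le\frac2\kappa\,\omega_n,\qquad
\sum_{i=1}^{n-1}\omega_i\omega_{n-i}\le\frac7\kappa\,\omega_n,\qquad
\omega_{n+n'}\le\kappa\,n'^2\,\omega_n\omega_{n'} .
\end{equation}
The middle inequality follows from
$\frac{n^2}{i^2(n-i)^2}\le\frac2{i^2}+\frac2{(n-i)^2}$.

A monomial $\mm$ is a product of variables. Its degree is the sum of their degrees, and its
norm $\|\mm\|_\kappa$ is the product of their weights. Let $\Al_\kappa$ be the Banach algebra of
series $p=\sum c_\mm\mm$ with $\|p\|_\kappa:=\sum|c_\mm|\|\mm\|_\kappa<\infty$. The value of $p$
is bounded by $\|p\|_\kappa$. Its part of degree zero, $\Pi p$, is a moment series with
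$\|\Pi p\|\le\|p\|_\kappa$. For $\kappa<\kappa'$,
\begin{equation}\label{eq:scale}
\|\mm\|_\kappa\le(\kappa/\kappa')^{\deg\mm}\,\|\mm\|_{\kappa'} .
\end{equation}
Making each letter $X_k$ of $V$ a block, we regard $\VV$ as an element of $\Al_{300}$. Indeed
$\|\VV\|_{300}\le2^r\|V\|_{M\xi,\zeta}$, because $\xi\ge2\cdot300^2$.

\subsection{The linear Schwinger--Dyson equation}

\begin{lem}\label{lem:SD}
There are linear maps $\K_0,\K_1,\K_2$, defined on monomials and independent of $N$, $\lambda$
and $B$, with $\K_0$ affine in $t$ and $\K_1,\K_2$ independent of $t$, such that
\begin{equation}\label{eq:SD}
\E_t[\mm]=\Pi\mm+\E_t\big[\K_0\mm+N^{-1}\K_1\mm+N^{-2}\K_2\mm\big].
\end{equation}
Moreover there is $a_0>0$ such that, for $|t|\le a_0$ and $100\le\kappa\le200$,
\begin{equation}\label{eq:K}
\|\K_0\mm\|_\kappa\le\tfrac12\|\mm\|_\kappa,\qquad
\|\K_1\mm\|_\kappa+\|\K_2\mm\|_\kappa\le C(\deg\mm)^3\|\mm\|_\kappa .
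\end{equation}
\end{lem}

\begin{proof}
If $\deg\mm=0$ set $\K_i\mm=0$. Otherwise choose once and for all a block $Y$ in $\mm$, say of
color $k$. A cyclic rotation of a word changes neither its value nor its weight, so we may
write $\mm=[Yw]\,\mm'$. Let $n:=\deg(Yw)$.

Let $E$ run over an orthogonal basis of the Lie algebra of $U(N)$ or $O(N)$, normalized so that,
with $e_{ij}$ the matrix units,
$\sum_EE\otimes E=\frac1N\sum_{i,j}(\mathbf 1_{\beta=1}e_{ij}\otimes e_{ij}-e_{ij}\otimes e_{ji})$.
Then, for all matrices $A,A'$,
\begin{equation}\label{eq:magic}
\sum_EEAE=-\tr A+\frac{\mathbf 1_{\beta=1}}NA^T,\qquad
N^2\sum_E\tr(EA)\tr(EA')=\mathbf 1_{\beta=1}\tr(A^TA')-\tr(AA').
\end{equation}
When $\beta=1$, the transpose of a word is the reversed word.

Let $\partial_E$ be the derivative at $\epsilon=0$ along $U_k\mapsto e^{\epsilon E}U_k$. It
sends a block $Z$ of color $k$ to $EZ-ZE$, and kills the other letters and the variables of
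degree zero. By invariance of the Haar measure,
\begin{equation}\label{eq:IBP}
\frac12\sum_E\int\partial_E\Big(\tr\big((\partial_EY)w\big)\,\mm'\,e^{tN^2\VV}\Big)\,
dU_1\cdots dU_d=0 .
\end{equation}
We sort the terms according to where the outer derivative falls.

\emph{On $Y$.} By \eqref{eq:magic}, $\frac12\sum_E\partial_E^2Y=\tr Y-Y$; for $\beta=1$ the
terms in $1/N$ cancel because $Y^T=Y$. The contribution is $-\mm+s_Y[w]\,\mm'$.

\emph{On a block $Z$ of color $k$ in $w=w_1Zw_2$.} By the first formula in \eqref{eq:magic},
the sum $\frac12\sum_E\tr((EY-YE)w_1(EZ-ZE)w_2)$ is the value of $\Sigma_Z+N^{-1}\Sigma_Z'$,
where
\[
\Sigma_Z:=\tfrac12\Big([(ZY)w_1][w_2]+[w_1][(YZ)w_2]-[Yw_1][Zw_2]-[w_1Z][Yw_2]\Big).
\]
The term $\Sigma_Z'$ is zero if $\beta=2$. If $\beta=1$ it is a sum of four variables of degree
$n$ with coefficients $\pm\frac12$. Set $i:=1+\deg w_1\in\{1,\dots,n-1\}$. Since the weights
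increase with the degree, $\|\Sigma_Z\|_\kappa\le2\omega_i\omega_{n-i}$. Different positions of
$Z$ give different values of $i$.

\emph{On $\mm'$ or on the exponential.} For a monomial $\mm''$ consider
\[
\frac{N^2}2\sum_E\tr\big((\partial_EY)w\big)\,\partial_E\mm'' .
\]
Suppose $\partial_E$ hits a block $Z$ in a factor of $\mm''$ of degree $n'$, which we rotate to
$[Zw']$. The two traces containing $E$ are $\tr(E(Yw-wY))$ and $\tr(E(Zw'-w'Z))$. The second
formula in \eqref{eq:magic} merges them into at most eight variables of degree $n+n'$, with
coefficients $\pm\frac12$. So the expression above is the value of a polynomial
$\mathsf J\mm''$ which does not depend on $N$. By the last inequality in \eqref{eq:weights},
\[
\|\mathsf J\mm''\|_\kappa\le4\kappa(\deg\mm'')^3\,\omega_n\|\mm''\|_\kappa .
\]
By linearity and \eqref{eq:scale}, $\|\mathsf J\VV\|_\kappa\le C\omega_n\|\VV\|_{300}$ for
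$\kappa\le200$. The contribution is $N^{-2}\mathsf J\mm'+t\,(\mathsf J\VV)\,\mm'$.

Thus \eqref{eq:IBP} is \eqref{eq:SD} with
\[
\K_0\mm:=\Big(s_Y[w]+\sum_Z\Sigma_Z+t\,\mathsf J\VV\Big)\mm',\qquad
\K_1\mm:=\sum_Z\Sigma'_Z\,\mm',\qquad\K_2\mm:=\mathsf J\mm' .
\]
The bounds on $\K_1$ and $\K_2$ are now clear. By \eqref{eq:weights},
\[
\|\K_0\mm\|_\kappa\le\Big(\frac4\kappa+\frac{14}\kappa+C|t|\,\|\VV\|_{300}\Big)\|\mm\|_\kappa,
\]
and the bracket is at most $\frac12$ for $|t|$ small.
\end{proof}

\subsection{The expansion}
Let $|t|\le a_0$. By \eqref{eq:K}, $\mathsf R:=\sum_{j\ge0}\K_0^j$ has norm at most $2$ on
$\Al_\kappa$ for $100\le\kappa\le200$, and is continuous in $t$. By \eqref{eq:K} and
\eqref{eq:scale}, $\K_1$ and $\K_2$ are bounded from $\Al_{\kappa'}$ to $\Al_\kappa$ whenever
$100\le\kappa<\kappa'\le200$. So \eqref{eq:SD} extends by linearity and continuity to
$\Al_{\kappa'}$. Applying it to $\mathsf Rp$ and using $(\Id-\K_0)\mathsf R=\Id$, we get
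\begin{equation}\label{eq:iter}
\E_t[p]=\Pi\mathsf Rp+N^{-1}\E_t[\K_1\mathsf Rp]+N^{-2}\E_t[\K_2\mathsf Rp],
\qquad p\in\Al_{\kappa'} .
\end{equation}
Set $p_{-1}:=0$, $p_0:=\VV$, and $p_l:=\K_1\mathsf Rp_{l-1}+\K_2\mathsf Rp_{l-2}$. By induction,
each $p_l$ is a continuous function of $t\in[-a_0,a_0]$ with values in $\Al_\kappa$, for every
$\kappa\in[100,200)$. Iterating \eqref{eq:iter} gives
\[
\E_t[\VV]=\sum_{l=0}^nN^{-l}\,\Pi\mathsf Rp_l
+N^{-n-1}\E_t[p_{n+1}]+N^{-n-2}\E_t[\K_2\mathsf Rp_n].
\]
The last two expectations are bounded by the norms of their arguments in $\Al_{100}$, which do
not depend on $N$, $\lambda$ or $B$. By \eqref{eq:logI}, and taking real parts, Theorem
\ref{thm:exp} holds with $F_l:=\int_0^a\Pi\mathsf Rp_l\,dt$. \qed

\section{Appendix: concentration for the Gaussian ensembles}

We use three standard properties of $G^N_\beta$, for $\beta=1,2$.

\smallskip\noindent
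(G1) A symmetric $1$-Lipschitz function on $\R^{dN}$ differs from its median by more than $u$
with probability at most $2e^{-cNu^2}$. This is Gaussian concentration combined with the
Hoffman--Wielandt inequality; see \cite[Section 2.3]{AGZ}.

\smallskip\noindent
(G2) $\sup_y|\E L_k((-\infty,y])-\msc((-\infty,y])|\le C/N$. See \cite{GT} for the GUE and
\cite{TTK} for the GOE.

\smallskip\noindent
(G3) The sequence $N^{2/3}(\max_i|x_i|-2)$ is tight, by the Tracy--Widom limit theorems; see
\cite[Section 3.1]{AGZ}.

\begin{lem}\label{lem:gauss}
The bound \eqref{eq:gauss} holds.
\end{lem}

\begin{proof}
By \eqref{eq:Lip} and (G1), it suffices to show that the median of $\Theta$ is bounded. By (G3),
$\max_i|x_i|\le2+N^{-1/2}$ with probability tending to one. On this event
$\Theta\le2+\|\MM\|$, and test functions can be cut off to have support in $[-4,4]$.
Plancherel's formula and the Cauchy--Schwarz inequality then give
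\[
\|\MM\|^2\le C\sum_k\int_\R\frac{|\MM_k(e^{it\cdot})|^2}{1+t^4}\,dt .
\]
By (G1), the variance of $\MM_k(e^{it\cdot})$ is at most $Ct^2$. By (G2), the expected number of
particles outside $[-2,2]$ is bounded, and an integration by parts on $[-2,2]$ gives
$|\E\MM_k(e^{it\cdot})|\le C(1+|t|)$. So the right side has bounded expectation, and Markov's
inequality concludes the proof.
\end{proof}

\begin{thebibliography}{CGM}

\bibitem[AGZ]{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An introduction to random
matrices}, Cambridge University Press, 2010.

\bibitem[BFG]{BFG} F. Bekerman, A. Figalli and A. Guionnet, \emph{Transport maps for
$\beta$-matrix models and universality}, Comm. Math. Phys. 338 (2015), 589--619.

\bibitem[BEY]{BEY} P. Bourgade, L. Erd\H os and H.-T. Yau, \emph{Universality of general
$\beta$-ensembles}, Duke Math. J. 163 (2014), 1127--1190.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and
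Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an
application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem[Ce]{Ce} G. C\'ebron, \emph{Free convolution operators and free Hall transform},
J. Funct. Anal. 265 (2013), 2645--2708.

\bibitem[Ch]{Ch} S. Chatterjee, \emph{Rigorous solution of strongly coupled $SO(N)$ lattice
gauge theory in the large $N$ limit}, Comm. Math. Phys. 366 (2019), 203--268.

\bibitem[CJ]{CJ} S. Chatterjee and J. Jafarov, \emph{The $1/N$ expansion for $SO(N)$ lattice
gauge theory at strong coupling}, arXiv:1604.04777.

\bibitem[CGM]{CGM} B. Collins, A. Guionnet and E. Maurel-Segala, \emph{Asymptotics of unitary
and orthogonal matrix integrals}, Adv. Math. 222 (2009), 172--215.

\bibitem[De]{De} P. Deift, \emph{Orthogonal polynomials and random matrices: a Riemann--Hilbert
approach}, Courant Lecture Notes 3, 1999.

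\bibitem[DHK]{DHK} B. K. Driver, B. C. Hall and T. Kemp, \emph{The large-$N$ limit of the
Segal--Bargmann transform on $\mathbb U_N$}, J. Funct. Anal. 265 (2013), 2585--2644.

\bibitem[EYY]{EYY} L. Erd\H os, H.-T. Yau and J. Yin, \emph{Rigidity of eigenvalues of
generalized Wigner matrices}, Adv. Math. 229 (2012), 1435--1515.

\bibitem[FG]{FG} A. Figalli and A. Guionnet, \emph{Universality in several-matrix models via
approximate transport maps}, Acta Math. 217 (2016), 81--176; arXiv:1407.2759.

\bibitem[GT]{GT} F. G\"otze and A. Tikhomirov, \emph{The rate of convergence for spectra of GUE
and LUE matrix ensembles}, Cent. Eur. J. Math. 3 (2005), 666--704.

\bibitem[GN]{GN} A. Guionnet and J. Novak, \emph{Asymptotics of unitary multimatrix models: the
Schwinger--Dyson lattice and topological recursion}, J. Funct. Anal. 268 (2015), 2851--2905.

\bibitem[JNP]{JNP} D. Jekel, E. A. Nikitopoulos and F. Parraud, \emph{Asymptotic expansion for
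transport maps between laws of multimatrix models}, arXiv:2604.03213.

\bibitem[Jo]{Jo} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian
matrices}, Duke Math. J. 91 (1998), 151--204.

\bibitem[Pol]{Pol} \emph{Bulk universality for polynomials of Wigner matrices}, preprint,
arXiv:2612.10014.

\bibitem[ST]{ST} E. B. Saff and V. Totik, \emph{Logarithmic potentials with external fields},
Springer, 1997.

\bibitem[Sh]{Sh} M. Shcherbina, \emph{Change of variables as a method to study general
$\beta$-models: bulk universality}, J. Math. Phys. 55 (2014), 043504.

\bibitem[TTK]{TTK} D. A. Timushev, A. N. Tikhomirov and A. A. Kholopov, \emph{Rate of
convergence to the semicircle law for the Gaussian orthogonal ensemble}, Teor. Veroyatn.
Primen. 52 (2007), 180--185.

\end{thebibliography}
\end{document}
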